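# ANTIFERROMAGNETIC CORRELATION LENGTH AND SPIN GAP OF THE UNDERDOPED t–J MODEL VIA RANDOM CHESSBOARD ESTIMATES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $U(1)\times SU(2)$ Chern–Simons treatment of the square-lattice $t$–$J$ model predicts, at small doping $\delta$, an antiferromagnetic correlation length of order $(-\delta\ln\delta)^{-1/2}$ and a spin gap of order $J(-\delta\ln\delta)^{1/2}$. We bound both quantities in the $t$–$J$ model itself, without approximation and for every $t/J$. In the ground state the correlation length is at least of order $(-\delta\ln\delta)^{-1}$, and the spin gap is at most of order $J(\delta\ln\delta)^2$. Square-root laws therefore cannot hold as $\delta\to0$. A bound on the length is also obtained at low positive temperature. The main step is a Gaussian domination inequality that holds in the presence of mobile fermionic holes. The recently established Néel order of the undoped model is used as an input.

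## *1. Underdoped cuprates and the t–J model*

A few per cent of holes destroy the antiferromagnetic (AF) order of the $CuO_2$ layers. Early neutron data on $La_{2-\delta}Sr_\delta CuO_4$ were fitted by a correlation length proportional to $\delta^{-1/2}$, the mean distance between holes [1]. Later experiments resolved magnetic peaks displaced from $(\pi,\pi)$ by an amount proportional to $\delta$ [2].

The usual model for a layer [3] is

$$
H=\sum_{\langle ij\rangle}P_G\Big[-t\sum_\alpha(c^\dagger_{i\alpha}c_{j\alpha}+h.c.)+J(\vec S_i\cdot\vec S_j-v\,n_in_j)\Big]P_G , \tag{1.1}
$$

where $P_G$ excludes double occupation, $t,J>0$ and $v\ge0$. Both common conventions, $v=0$ and $v=1/4$, are covered. We set $J=k_B=1$. The letters $C,c$ denote positive constants that depend only on $t$ and $v$.

Marchetti [4], reporting on work with Su and Yu [5], starts from an exact Chern–Simons representation of (1.1). After some gauge fluctuations are neglected and the hole positions are averaged over, the spinons acquire a mass $m_s\sim(-\delta\ln\delta)^{1/2}$. This mass fixes both the spin gap and the inverse correlation length, and it remains the basis of the later developments [6]. The phase-string theory [7] gives, in its magnetically disordered regime, a length $\sim\delta^{-1/2}$ and a gap $\sim\delta$. Spiral [8] and stripe [9] pictures involve a length $\sim\delta^{-1}$. All these results are approximate or numerical.

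Rigorous work includes upper bounds of Mermin–Wagner type at positive temperature [10]. Lower bounds on AF correlations rest on reflection positivity [11,12]. That method tolerates annealed immobile vacancies [13], but it does not apply to the hopping term in (1.1). At half filling, Néel order on the square lattice was recently proved for the spin-$\frac12$ Heisenberg model [14] and for the strongly coupled Hubbard model [15]. We know of no earlier rigorous rate for the divergence of the correlation length of (1.1), or for the closing of its spin gap, as $\delta\to0$.

We place (1.1) on a torus of even side $L$, with $N=L^2$ sites and $N_h$ holes, and let $N_h/N\to\delta$. For $T>0$ we take the canonical Gibbs state. For $T=0$ we take any ground state, averaged over translations. An *equilibrium state* $\omega$ is any limit point of these states as $L\to\infty$. We use the standard facts that the free energy per site $f(\delta,T)$ exists, is independent of boundary conditions and is convex in $\delta$ [16].

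For a square $B$ of $r\times r$ sites, with $|i|=i_1+i_2$, define

$$
\vec m_B=\frac1{r^2}\sum_{i\in B}(-1)^{|i|}\vec S_i,\qquad M(r)=\omega(\vec m_B\cdot\vec m_B). \tag{1.2}
$$

Thus $M(r)$ measures the weight of the spin structure factor within a distance of order $1/r$ from $(\pi,\pi)$.

We need one result on the undoped model. Consider the translation-invariant states of the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^2$ that minimize the energy density, averaged over spin rotations, lattice symmetries and time reversal. For such a state $\omega_0$, let $\mu$ be the positive measure on the Brillouin zone with Fourier coefficients $\omega_0(\vec S_0\cdot\vec S_i)$. Let $m_*^2$ be the infimum of $\mu(\{(\pi,\pi)\})$ over these states. Corollary 1.3 of [15], which rests on the computer-assisted theorem of [14], states that

$$
m_*^2\ge 3\times0.00076>0 . \tag{1.3}
$$

We define the AF correlation length by

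$$
\xi_{AF}=\inf\{r:\ M(r)<m_*^2/2\},
$$

with $\xi_{AF}=\infty$ if there is no such $r$.

**Theorem 1.** *For every $\eta>0$ there are $\delta_0,T_0>0$ such that, for $0<\delta\le\delta_0$ and $0\le T\le T_0$, every equilibrium state satisfies*

$$
M(r)\ge m_*^2-\eta-C\Big[\delta\, r\ln r+r\sqrt{T\delta|\ln\delta|}+T\ln r\Big]\qquad\text{for all } r\ge1 . \tag{1.4}
$$

*Consequently, for small $\delta$ and $T$,*

$$
\xi_{AF}^{-1}\le C\Big[\delta|\ln\delta|+\sqrt{T\delta|\ln\delta|}+e^{-c/T}\Big]. \tag{1.5}
$$

*In particular, $\xi_{AF}\ge c\,(-\delta\ln\delta)^{-1}$ in every ground state.*

For even $N_h$, let $\Delta_L$ be the lowest energy with total spin at least one, minus the ground-state energy $E_0$. For a normalized ground-state vector $\psi$, let

$$
W_L(E)=\frac1N\sum_i\sum_{\kappa=x,y,z}\|\Pi_E\,S_i^\kappa\psi\|^2 ,
$$

where $\Pi_E$ is the spectral projection of $H-E_0$ on $[0,E]$. This is the local spin spectral weight up to energy $E$.

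**Theorem 2.** *For small $\delta>0$ and $E_\delta=C(\delta\ln\delta)^2$,*

$$
\limsup_{L\to\infty}\Delta_L\le E_\delta,\qquad \liminf_{L\to\infty}W_L(E_\delta)\ge m_*^2/4 . \tag{1.6}
$$

**Remarks**

1) Theorem 1 also bounds the length defined by exponential decay. Suppose that $|\omega(\vec S_0\cdot\vec S_i)|\le Ae^{-\|i\|/\xi}$ for all $i$, with $A\ge2$. Since spin correlations are bounded, summation gives $M(r)\le C(1+\xi\ln A)^2/r^2$. In a ground state this forces $1+\xi\ln A\ge c(-\delta\ln\delta)^{-1}$.

2) The second inequality in (1.6) shows that the small gap is not due to excitations of negligible weight.

3) The proof of (1.4) does not use (1.3). That input is needed only to deduce (1.5) and (1.6).

## *2. A "cell representation" of the t–J model*

For a bond $b=\langle ij\rangle$ put $Y_b=S^z_i+S^z_j$. Given a real field $a=(a_b)$ on the bonds, define

$$
H(a)=H+\sum_b\Big(\tfrac12a_b^2-a_bY_b\Big). \tag{2.1}
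$$

Without holes, the free energy of $H(a)$ is minimal at $a=0$. This is Gaussian domination [11,12]. We first show that a version of it survives when the holes are confined to rectangular cells.

A *pattern* $\mathcal P$ on a rectangle of sites consists of three things:

* a partition into rectangular cells, obtained by successive straight cuts, each of which divides one of the current rectangles in two;
* a number $\nu_Q$ of holes for each cell $Q$;
* a field $a$ supported on the *cut bonds*, that is, the bonds joining different cells.

Let $H_{\mathcal P}$ be the compression of $H(a)$, with free boundary conditions, to the subspace with $\nu_Q$ holes in each $Q$. The compression deletes the hopping on the cut bonds and keeps all exchange terms. Put $F(\mathcal P)=-T\ln{\rm Tr}\,e^{-H_{\mathcal P}/T}$. At $T=0$ this means the lowest eigenvalue.

**Lemma 1.** *For every pattern on the $L\times L$ square with $N_h$ holes in total,*

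$$
F(\mathcal P)\ge Nf(N_h/N,T)-CL . \tag{2.2}
$$

The constant does not depend on the partition or on the field.

The proof is in the Appendix, and the idea is as follows. Across a cut only reflection-positive terms remain. Repeated reflections remove the field and reduce the problem to periodic repetitions of single cells. A state of such a periodic system is a trial state for the original $t$–$J$ model at density $\nu_Q/|Q|$, and convexity of $f$ gives (2.2).

The right-hand side of (2.2) contains the exact free energy of the *doped* model. A comparison with the undoped model would lose an energy of order one per hole. That is the cost of twisting the spins on the scale $\delta^{-1/2}$, so such a comparison could not reach longer distances.

## *3. A soft separation of the holes*

We bring an arbitrary state into the form required by Lemma 1 by a sequence of measurements. The next lemma bounds their cost. Its first part is a lattice form of the IMS localization formula [17]. Its second part is a standard bound on the entropy reduction in a measurement [18].

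Let $P_x$ be orthogonal projections with sum one, and let $p(y|x)$ be transition probabilities. For a density matrix $\varrho$ put

$$
K_y=\sum_x\sqrt{p(y|x)}\,P_x,\qquad p_y={\rm Tr}\,\varrho K_y^2,\qquad \varrho_y=K_y\varrho K_y/p_y .
$$

Write $\pi_x={\rm Tr}\,\varrho P_x$ and

$$
d(x,x')=1-\sum_y\sqrt{p(y|x)p(y|x')} .
$$

Let $I$ be the mutual information of the joint law $\pi_xp(y|x)$, and let $\mathcal S$ denote the von Neumann entropy.

**Lemma 2.** *For Hermitian $A$,*

$$
\Big|\sum_yp_y{\rm Tr}\,\varrho_yA-{\rm Tr}\,\varrho A\Big|\le\sum_x\pi_x\sum_{x'}d(x,x')\,\|P_xAP_{x'}\| . \tag{3.1}
$$

*Moreover,*

$$
\sum_yp_y\,\mathcal S(\varrho_y)\ge\mathcal S(\varrho)-I . \tag{3.2}
$$

*Proof.* We have $\sum_yK_yAK_y-A=-\sum_{x,x'}d(x,x')P_xAP_{x'}$. Also,

$$
|{\rm Tr}\,\varrho P_xAP_{x'}|\le\|P_xAP_{x'}\|\sqrt{\pi_x\pi_{x'}}\le\tfrac12\|P_xAP_{x'}\|(\pi_x+\pi_{x'}).
$$

This gives (3.1).

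Next put $\sigma_x=\varrho^{1/2}P_x\varrho^{1/2}/\pi_x$. The state

$$
\varrho'_y=\varrho^{1/2}K_y^2\varrho^{1/2}/p_y=\sum_xp(x|y)\sigma_x
$$

has the same spectrum as $\varrho_y$, and $\sum_yp_y\varrho_y'=\varrho=\sum_x\pi_x\sigma_x$. Hence $\mathcal S(\varrho)-\sum_yp_y\mathcal S(\varrho_y)$ is the mean relative entropy of $\varrho_y'$ with respect to $\varrho$. By monotonicity of relative entropy, it is at most the mean relative entropy of $p(\cdot|y)$ with respect to $\pi$, which is $I$. ∎

We now describe a single cut. Let $\varrho$ have definite hole numbers in the cells of some partition. Let $Q$ be a cell with $\nu=\nu_Q$ holes, whose longest side has $\ell=\ell_Q\ge2$ sites. Suppose this side is horizontal; the other case is identical.

The cut will lie between columns $k$ and $k+1$ of $Q$, with $\ell/3\le k\le2\ell/3$. There are at least $\ell/4$ such integers $k$. If $\nu=0$, choose $k$ uniformly. Otherwise, for a hole configuration $X$, put

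$$
w=\max\Big(\frac12,\frac{\ell}{32\nu}\Big),\qquad
\chi_X(k)=\min\Big(w,\ \min_{i\in X\cap Q}\big|i_1-k-\tfrac12\big|\Big), \tag{3.3}
$$

where $i_1$ is the column of $i$ in $Q$. Choose $k$ with probability $\chi_X(k)^2/\|\chi_X\|^2$, the norm being the Euclidean norm over the allowed $k$. The cut thus tends to avoid the holes.

The outcome $y$ consists of $k$ and the number of holes of $Q$ to the left of the cut. The projections $P_X$ fix the hole configuration and do not act on the spins. After this measurement, both parts of $Q$ have definite hole numbers.

**Lemma 3.** *The cut raises the mean of $H$ by at most $C\nu_Qg_Q$, where*

$$
g_Q=\min\Big(\frac{\nu_Q}{\ell_Q^2},\frac1{\ell_Q}\Big). \tag{3.4}
$$

*Proof.* For $\nu=0$ the state is unchanged, so let $\nu\ge1$.

Each hole is at distance less than $w$ from at most $2w+1\le4w$ lines. If $w>1/2$, then $\chi_X<w$ on at most $4w\nu=\ell/8$ lines. If $w=1/2$, then $\chi_X\equiv w$. In both cases

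$$
\|\chi_X\|^2\ge w^2\ell/8 .
$$

Apply (3.1) to the compression of $H$ to the given hole numbers. The only contributions come from pairs $X,X'$ that differ by one horizontal hop inside $Q$. For each $X$ there are at most $2\nu$ such hops, and each has norm $t$.

A hop changes $\chi_X$ on at most $8w$ lines, by at most one on each. It changes the hole count on the left only for the line that it crosses. On that line $\chi_X=\chi_{X'}=1/2$. Therefore

$$
d(X,X')\le\frac{\|\chi_X\|\|\chi_{X'}\|-(\chi_X,\chi_{X'})+\frac14}{\|\chi_X\|\|\chi_{X'}\|}
\le\frac{\frac12\|\chi_X-\chi_{X'}\|^2+\frac14}{w^2\ell/8}\le\frac{36}{w\ell}.
$$

Since $1/(w\ell)\le32g_Q$, the lemma follows. ∎

## *4. Gaussian domination with mobile holes*

Let $s(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$.

**Theorem 3.** *Let $0<\gamma\le1/2$, and suppose $|a_b|\le\gamma$ for all $b$. For every $T\ge0$ and every density matrix $\varrho$ with $N_h$ holes,*

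$$
{\rm Tr}\,\varrho H(a)-T\mathcal S(\varrho)\ \ge\ Nf(N_h/N,T)-CN_h\,\gamma|\ln\gamma|-TNs(N_h/N)-CL . \tag{4.1}
$$

At $T=0$, the error per hole thus tends to zero with the field.

*Proof.* Deleting the bonds that close the torus costs at most $CL$, so we work on the square with free boundary conditions.

*The tree of cuts.* Fix a hole configuration $X$. Apply the random rule of Sec. 3 to the square, then to its two parts, and so on down to single sites. This produces a random tree of rectangles.

Along any branch, $\ell_Q$ is non-increasing and is multiplied by at most $2/3$ every two steps. A branch therefore contains at most $C|\ln\gamma|$ rectangles with $\ell_Q<1/\gamma$. The sum of $1/\ell_Q$ over its other rectangles is at most $6\gamma$. Summing along the branch of each hole, we find for every tree

$$
\sum_{Q:\,\ell_Q<1/\gamma}\nu_Q\le CN_h|\ln\gamma|,\qquad
\sum_Q\nu_Q\min(g_Q,\gamma)\le CN_h\gamma|\ln\gamma| . \tag{4.2}
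$$

*Stopping.* Performing all the cuts would cost too much energy. We use a stopping rule of Calderón–Zygmund type [19], with a random threshold. Choose $\theta\ge\gamma$ independently of everything else, with

$$
{\rm Prob}(\theta\ge g)=\min(1,\gamma/g).
$$

Starting from the root, cut a rectangle $Q$ with more than one site if $g_Q\le\theta$. Otherwise leave it as a cell.

Each decision depends only on $\theta$ and on earlier outcomes. For fixed $\theta$, the whole procedure is therefore a measurement of the form in Lemma 2. Its projections are the $P_X$, and its outcome $y$ is the stopped tree with its hole numbers.

We write $\mathbb E$ for the average over $\theta$ and $y$. It can be computed by drawing $X$ with probability ${\rm Tr}\,\varrho P_X$, then the full tree, and then $\theta$.

A rectangle of the full tree is cut with probability at most $\min(1,\gamma/g_Q)$. Applying Lemma 3 to the successive cuts and using (4.2), we get

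$$
\mathbb E\,{\rm Tr}\,\varrho_yH\le{\rm Tr}\,\varrho H+CN_h\gamma|\ln\gamma| . \tag{4.3}
$$

The mutual information is at most the entropy of $X$, hence at most $\ln\binom N{N_h}\le Ns(N_h/N)$. By (3.2),

$$
\mathbb E\,\mathcal S(\varrho_y)\ge\mathcal S(\varrho)-Ns(N_h/N). \tag{4.4}
$$

*Reweighting the field.* Lemma 1 allows a field only on cut bonds. Let $G_b$ be the maximum of $\gamma$ and of all $g_Q$, where $Q$ runs over the rectangles of the full tree that contain both ends of $b$.

The bond $b$ is cut precisely when $\theta\ge G_b$, which has probability $\gamma/G_b$. In that case all these rectangles belong to the stopped tree, so $G_b$ is determined by $y$. Hence

$$
\tilde a_b=a_b\,\frac{G_b}{\gamma}\,\mathbf 1\{b\text{ is cut}\} \tag{4.5}
$$

is a function of $y$ and is supported on the cut bonds.

For fixed $X$ and a fixed full tree, the $\theta$-average of $\tilde a_b$ is $a_b$. Since $Y_b$ commutes with every $P_X$,

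$$
\mathbb E\,\big[\tilde a_b{\rm Tr}\,\varrho_yY_b\big]=\sum_X\mathbb E[\tilde a_b|X]\,{\rm Tr}\,\varrho P_XY_b=a_b{\rm Tr}\,\varrho Y_b . \tag{4.6}
$$

The $\theta$-average of $\tilde a_b^2$ is $a_b^2G_b/\gamma\le a_b^2+\gamma(G_b-\gamma)$. A rectangle $Q$ contains at most $2\ell_Q^2$ bonds, so (3.4) gives

$$
\sum_b(G_b-\gamma)\le\sum_{Q:\,g_Q>\gamma}2\ell_Q^2g_Q\le2\sum_{Q:\,\ell_Q<1/\gamma}\nu_Q .
$$

By (4.2),

$$
\mathbb E\sum_b\tilde a_b^2\le\sum_ba_b^2+CN_h\gamma|\ln\gamma| . \tag{4.7}
$$

*Conclusion.* Each outcome, together with its field $\tilde a$, defines a pattern. Lemma 1 and the Gibbs variational principle give

$$
{\rm Tr}\,\varrho_yH(\tilde a)-T\mathcal S(\varrho_y)\ge Nf(N_h/N,T)-CL .
$$

Averaging, and using (4.3), (4.4), (4.6) and (4.7), we obtain (4.1). ∎

## *5. Large distance behaviour of the spin degrees of freedom*

We now compare the Néel order on two successive scales. We measure weakly how the staggered magnetization varies, and apply Theorem 3 with a field chosen according to the outcome. Gaussian domination as a bound valid in every state, combined with a diagonal reweighting of the state, is also used in [15], at half filling.

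**Lemma 4.** *For $0<\delta<1$, $0\le T\le1/100$ and $r\ge2$, every equilibrium state satisfies*

$$
M(r)-M(2r)\le C\Big[\frac1r+T+r\sqrt{Ts(\delta)}+\delta\,r\ln r\Big]. \tag{5.1}
$$

*Proof.* Let $B$ and $B'=B+re$ be adjacent squares of side $r$, where $e$ is a unit lattice vector. Put $D=m^z_{B'}-m^z_B$, so that $\|D\|\le1$. We have

$$
(-1)^{|i+e|}S^z_{i+e}-(-1)^{|i|}S^z_i=-(-1)^{|i|}Y_{\langle i,i+e\rangle}.
$$

Telescoping along the lines parallel to $e$ gives

$$
D=\sum_b\lambda_bY_b,\qquad|\lambda_b|\le1/r,\qquad\sum_b\lambda_b^2\le2, \tag{5.2}
$$

with $\lambda$ supported on bonds inside $B\cup B'$.

Place $R$ disjoint translates of $B\cup B'$ on the torus, with $R/N\to1/(2r^2)$. Denote the corresponding operators and coefficients by $D_l$ and $\lambda^{(l)}$. Let $\varrho$ run through finite-volume states converging to $\omega$. By translation invariance, $V={\rm Tr}\,\varrho D_l^2$ does not depend on $l$.

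Apply Lemma 2 with $x$ the configuration of empty, up and down sites. The outcomes are signs $\epsilon_l=\pm1$, with

$$
p(\epsilon|x)=\prod_l\tfrac12\big(1+\tfrac12\epsilon_lD_l(x)\big). \tag{5.3}
$$

The square root of each factor has derivative at most $1/4$ in modulus with respect to $D_l$. Hence

$$
d(x,x')\le\frac1{16}\sum_l\big(D_l(x)-D_l(x')\big)^2 .
$$

If $H$ connects $x$ and $x'$, these configurations differ on two sites. Then $\sum_l|D_l(x)-D_l(x')|\le2/r^2$, and so $d(x,x')\le1/(4r^4)$. By (3.1), the measurement costs an energy of at most $CN/r^4$.

The mutual information is at most the mean relative entropy of $p(\cdot|x)$ with respect to the uniform law. Using $\ln(1+z)\le z$, we get $I\le RV/4$.

To the state with outcome $\epsilon$ we apply Theorem 3 with

$$
a=u\sum_l\epsilon_l\lambda^{(l)},\qquad u=\frac1r+T+r\sqrt{Ts(\delta)},\qquad\gamma=\frac ur .
$$

Here $r^{-2}\le\gamma\le1/2$, so $|\ln\gamma|\le2\ln r$. By (5.2), $\frac12\sum_ba_b^2\le u^2R$. By (5.3), the mean of $\sum_ba_bY_b=u\sum_l\epsilon_lD_l$ over all outcomes is $uRV/2$.

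Now average (4.1) over the outcomes, and use ${\rm Tr}\,\varrho H-T\mathcal S(\varrho)=Nf(\delta,T)+o(N)$. The result is

$$
\Big(\frac u2-\frac T4\Big)RV\le u^2R+\frac{CN}{r^4}+CN\delta\,\frac ur\ln r+TNs(\delta)+o(N).
$$

We have $u\ge T$, $u\ge1/r$ and $u^2\ge r^2Ts(\delta)$. Dividing by $uR$ and letting $L\to\infty$ therefore gives

$$
\omega(D^2)\le C(u+\delta\,r\ln r). \tag{5.4}
$$

A global spin rotation maps equilibrium states to equilibrium states, so (5.4) holds for all three spin components.

Finally, divide a square of side $2r$ into four squares $B_1,\dots,B_4$. Then

$$
M(r)-M(2r)=\frac1{16}\sum_{k<l}\omega\big((\vec m_{B_k}-\vec m_{B_l})^2\big).
$$

Adjacent pairs are bounded by (5.4), and diagonal pairs by the triangle inequality. ∎

*Proof of Theorem 1.* We first show that, for each fixed $r$,

$$
\liminf_{\delta,T\to0}\ \inf_\omega M(r)\ge m_*^2 . \tag{5.5}
$$

By convexity and $f(1,0)=0$, the energy per site of $\omega$ is at most

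$$
f(\delta,T)+T\ln3\le f(\delta,0)+T\ln 3\le(1-\delta)f(0,0)+T\ln3 .
$$

Its hopping part is at least $-4t\delta$. Hence any limit point $\omega_0$ as $\delta,T\to0$ has no holes and minimizes the Heisenberg energy density. It is also translation invariant. Averaging it over the symmetries listed before (1.3) does not change $M(r)$. Thus

$$
\omega_0(\vec m_B\cdot\vec m_B)=\int\Big|\frac1{r^2}\sum_{j\in B}(-1)^{|j|}e^{iq\cdot j}\Big|^2d\mu(q)\ge\mu(\{(\pi,\pi)\})\ge m_*^2 .
$$

Compactness of the set of states gives (5.5).

Fix a large integer $r_0$. By (5.5), choose $\delta_0$ and $T_0$ so that $M(r)\ge m_*^2-\eta/2$ for all $r<2r_0$.

For $r\ge2r_0$, choose $k$ with $r_0\le2^{-k}r<2r_0$. Put $r_1=\lfloor2^{-k}r\rfloor$ and $r'=2^kr_1$. Then $0\le r-r'\le r/r_0$, so $|M(r)-M(r')|\le C/r_0$ directly from (1.2). Summing (5.1) over the scales $r_1,2r_1,\dots,r'/2$ gives

$$
M(r)\ge m_*^2-\frac\eta2-\frac C{r_0}-C\Big[T\ln r+r\sqrt{Ts(\delta)}+\delta\,r\ln r\Big].
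$$

Take $r_0\ge2C/\eta$ and use $s(\delta)\le2\delta|\ln\delta|$ for small $\delta$. This proves (1.4).

Now set $\eta=m_*^2/4$, which is positive by (1.3). For a sufficiently small $c$, (1.4) gives $M(r)\ge m_*^2/2$ whenever

$$
r\le\min\Big\{\frac c{\delta|\ln\delta|},\ \frac c{\sqrt{T\delta|\ln\delta|}},\ e^{c/T}\Big\}.
$$

This proves (1.5). ∎

## *6. Low energy behaviour of the spin degrees of freedom*

We use the trial states of Horsch and von der Linden [20], restricted to a square on which Theorem 1 guarantees order.

*Proof of Theorem 2.* Let $r=\lfloor c/(\delta|\ln\delta|)\rfloor$, and let $\psi$ be a ground state. Write $M_L$ for the average of $\langle\psi,\vec m_B\cdot\vec m_B\,\psi\rangle$ over all translates of $B$. Theorem 1 applies to every limit point, so $\liminf_LM_L\ge m_*^2/2$.

At most $4r^2$ bonds meet $B$, and each contributes at most $C/r^4$ to the norm of $[m_B^\kappa,[H,m_B^\kappa]]$. Hence

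$$
\sum_\kappa\langle m_B^\kappa\psi,(H-E_0)m_B^\kappa\psi\rangle=\frac12\sum_\kappa\langle\psi,[m_B^\kappa,[H,m_B^\kappa]]\psi\rangle\le\frac C{r^2}. \tag{6.1}
$$

If some ground state is not a singlet, then $\Delta_L=0$. Otherwise $m_B^\kappa\psi$ has total spin one, and (6.1) gives $\Delta_LM_L\le C/r^2$. This is the first inequality in (1.6).

For any ground state, convexity of the squared norm and (6.1) give

$$
\frac1{r^2}\sum_{i\in B}\sum_\kappa\|\Pi_ES_i^\kappa\psi\|^2\ge\sum_\kappa\|\Pi_Em_B^\kappa\psi\|^2\ge\langle\psi,\vec m_B\cdot\vec m_B\,\psi\rangle-\frac C{r^2E}.
$$

Averaging over translates gives $W_L(E)\ge M_L-C/(r^2E)$. The choice $E=4C/(m_*^2r^2)$ yields the second inequality. ∎

## *7. Final comments*

At zero temperature and small doping, the comparison with [4,5] is as follows.

| | Chern–Simons mean field | $t$–$J$ model, proved here |
|---|---|---|
| AF correlation length | $\sim(-\delta\ln\delta)^{-1/2}$ | $\ge c\,(-\delta\ln\delta)^{-1}$ |
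| spin gap | $\sim J(-\delta\ln\delta)^{1/2}$ | $\le CJ(\delta\ln\delta)^2$ |

The holes therefore do not cut off the Néel order at their mean spacing. By (1.5), $\xi_{AF}\,\delta^{1/2}\to\infty$ as $\delta\to0$, and this remains true at positive temperature provided $T|\ln\delta|\to0$. A gap linear in $\delta$ is also excluded in the ground state. Since the Chern–Simons representation is exact, the discrepancy comes from the approximations made after it.

The bounds are one-sided. We do not decide whether long-range order survives at small positive doping. In a spiral with pitch proportional to $\delta$, or in an array of antiphase stripes with fixed filling, $M(r)$ decays at $r\sim1/\delta$. If either occurs for some values of the parameters, the exponent in Theorem 1 is optimal. We do not know whether the logarithm can be removed.

The proofs also cover real, translation-invariant hopping of finite range that is symmetric under the two axis reflections, such as the usual $t'$ and $t''$ terms. Only constants change. In Lemma 3, a hop then crosses a bounded number of lines, on which $\chi_X$ and $\chi_{X'}$ are bounded, and it changes $\chi_X$ by a bounded amount on at most $8w$ lines.

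The threshold $\delta_0$ comes from a compactness argument and is not explicit. The results therefore do not exclude a square-root fit at intermediate doping, or in materials with quenched disorder. They do not address the Fermi surface or the resistivity discussed in [4].

## *Appendix: chessboard estimate for unequal cells*

We prove Lemma 1. The argument adapts the chessboard estimate of [21]. Its use for blocks of unequal size follows an idea of [22].

*Reflection inequality.* Let $A,U_k$ be Hermitian operators on one finite-dimensional space, and let $A',U_k'$ be Hermitian operators on another. A bar denotes conjugation by an antiunitary map onto a copy of the space. Write $F[\cdot]$ for the free energy of an operator. Then, as in [11],

$$
F\Big[A+A'-\sum_kU_k\otimes U'_k\Big]\ge\frac12F\Big[A+\bar A-\sum_kU_k\otimes\bar U_k\Big]+\frac12F\Big[\bar A'+A'-\sum_k\bar U'_k\otimes U'_k\Big]. \tag{A.1}
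$$

To see this, expand the Trotter approximation of the partition function on the left. It is a sum, with nonnegative coefficients, of products of a trace on the first space and a trace on the second. Barring the operators conjugates a trace, so the Cauchy–Schwarz inequality gives (A.1). The case $T=0$ follows by taking the limit. The two spaces need not have the same dimension.

*Mirror images.* We take the antiunitary map to be geometric reflection combined with time reversal. If $i'$ is the image of $i$, this map sends $\vec S_i$ to $-\vec S_{i'}$ and $n_i$ to $n_{i'}$, and it preserves the hopping.

The mirror image of a pattern is therefore the reflected pattern with the sign of the field reversed. It has the same free energy. Horizontal and vertical mirror operations on patterns commute.

All operators involved conserve the particle number of each cell. They act factor by factor on the tensor product of the cell spaces, so no fermionic signs arise between cells.

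*Removal of the field.* Put $\vec U=\vec S_i-\frac a2\vec e_z$ and $\vec U'=-\vec S_j+\frac a2\vec e_z$. The operator on a cut bond $\langle ij\rangle$ with field $a$ is

$$
\Big(\frac{a^2}8-\frac a2S_i^z\Big)+\Big(\frac{a^2}8-\frac a2S_j^z\Big)-\vec U\cdot\vec U'-v\,n_in_j . \tag{A.2}
$$

Since $v\ge0$, this has the form required in (A.1). When the side containing $i$ is reflected, (A.2) is replaced by

$$
\frac{a^2}4-\frac a2(S_i^z-S_{i'}^z)+\Big(\vec S_i-\frac a2\vec e_z\Big)\cdot\Big(\vec S_{i'}+\frac a2\vec e_z\Big)-v\,n_in_{i'}=\vec S_i\cdot\vec S_{i'}-v\,n_in_{i'} .
$$

The same holds for the other side. A reflection thus removes the field on the reflection line.

*Periodic repetition.* Let $[\mathcal P]_{p,q}$ be the array of $p\times q$ alternately mirrored copies of $\mathcal P$, joined by cut bonds with zero field. Adding or deleting such a bond changes the free energy by at most $C$. Hence the limit

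$$
\Phi(\mathcal P)=\lim_{p,q\to\infty}\frac{F([\mathcal P]_{p,q})}{pq}
$$

exists, and it is unchanged if the array is closed into a ring. For the same reason, a pattern on the $L\times L$ square satisfies

$$
F(\mathcal P)\ge\Phi(\mathcal P)-CL . \tag{A.3}
$$

Suppose that the first cut divides $\mathcal P$ into $\mathcal P_1$ and $\mathcal P_2$. We claim that

$$
\Phi(\mathcal P)\ge\Phi(\mathcal P_1)+\Phi(\mathcal P_2). \tag{A.4}
$$

Assume the cut is vertical, and fix $p$ and $q$. Call the stack $[\mathcal P_k]_{1,q}$ and its left–right mirror image the *columns of type $k$*, for $k=1,2$. Let $a^*$ be the field on the line separating the two stacks in $[\mathcal P]_{1,q}$.

Consider the finite set of all rings of $4p$ columns, in any order, with field $0$, $a^*$ or $-a^*$ on each junction. A *run* is a sequence of consecutive columns, each the mirror image of the previous one, with zero field on the junctions between them. Let $F_k$ be the free energy of the *pure* ring of type $k$, which consists of alternately mirrored columns of that type with zero field on all junctions. For a ring with $N_k$ columns of type $k$, put

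$$
\Gamma=F({\rm ring})-\frac{N_1F_1+N_2F_2}{4p}.
$$

Divide a ring at two opposite junctions into halves of $2p$ columns each. Joining each half to its mirror image produces two rings of the same set. By (A.1), $\Gamma$ of the original ring is at least the mean of their values of $\Gamma$. If the original ring minimizes $\Gamma$, then so do both new rings.

Suppose that a minimizer has a run of length $n$. Choose a half that ends with $\min(n,2p)$ columns of this run. Reflecting it gives a minimizer with a run of length $2\min(n,2p)$, and this minimizer is pure if $n\ge2p$. Starting from $n=1$, we reach a pure minimizer after finitely many steps. A pure ring has $\Gamma=0$, so $\Gamma\ge0$ for every ring.

In particular, $[\mathcal P]_{2p,q}$ closed into a ring has free energy at least $(F_1+F_2)/2$. Divide by $2pq$ and let $p,q\to\infty$. Since $F_k/(4pq)\to\Phi(\mathcal P_k)$, this proves (A.4).

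*Single cells.* A pattern consisting of one cell $Q$ carries no field. Its array is a compression of the $t$–$J$ Hamiltonian to a subspace with hole density $\nu_Q/|Q|$. By the variational principle, its value of $\Phi$ is at least $|Q|f(\nu_Q/|Q|,T)$.

Iterating (A.4) down to the cells and using convexity of $f$, we obtain

$$
\Phi(\mathcal P)\ge\sum_Q|Q|\,f(\nu_Q/|Q|,T)\ge Nf(N_h/N,T).
$$

Together with (A.3), this proves Lemma 1. ∎
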